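\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Pee{\mathbb{P}}
\def\scrO{\mathcal{O}}
\def\End{\operatorname{End}}
\def\sEnd{\mathop{\mathcal{E}\mathit{nd}}\nolimits}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\Image{\operatorname{Im}}
\def\rank{\operatorname{rank}}

\begin{document}

\title{A Short Proof of the Slope Inequality\\ for Principal Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $B$ be a smooth projective curve over an algebraically closed field $k$,
with function field $K$, and let $f\colon Y\to B$ be a genus one fibration
without multiple fibers. The generic fiber $Y_K$ is then an everywhere locally
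trivial principal homogeneous space under its Jacobian. Write $F$ for a smooth
fiber and put $d=\chi(Y;\scrO_Y)$. Let $n$ be the \textsl{order} of $Y$, the
least positive degree of a divisor on $Y_K$. Choose a divisor $D$ on $Y$ with
$D\cdot F=n$, and set
$$E=R^1f_*\scrO_Y(-D).$$
This sheaf has rank $n$. In the case of geometric interest $D$ is $f$-nef, $E$
is a vector bundle, and for $n\geq 2$ the divisor $D$ maps $Y$ to the
associated $\Pee^{n-1}$-bundle. The main theorem of de Jong and Friedman
\cite[Theorems 0.2 and 2.6]{dJF} limits the instability of $E$. The purpose of
this paper is to give a simpler proof of that theorem, in the following form,
where $\mu=\deg/\rank$ is the slope.

\begin{theorem}\label{main}
Let $W$ be a locally free subsheaf of $E$ of rank $r$, where $0<r<n$, and put
$e=\gcd(r+1,n)$.
\begin{enumerate}
\item[\rm(i)] If $e$ is invertible in $k$, then
$$\mu(W)-\mu(E)\leq \frac{r(n-r)+(e-1)}{2nr}\,d.$$
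\item[\rm(ii)] If $B\cong\Pee^1$, then, in every characteristic,
$$\mu(W)-\mu(E)\leq \frac{r(n-r)+(e-1)}{2nr}\,d-\frac{e-1}{nr}.$$
\end{enumerate}
\end{theorem}

In \cite{dJF} both parts are stated for $D$ $f$-nef and $n$ invertible in $k$.
The bounds deduced there for quotients and for splitting types carry over:

\begin{corollary}\label{quot}
Suppose that $E$ is locally free, let $Q$ be a quotient bundle of $E$ of rank
$r$, where $0<r<n$, and put $e=\gcd(n-r+1,n)$. Then {\rm(i)} and {\rm(ii)} hold
with $\mu(E)-\mu(Q)$ on the left.
\end{corollary}

\begin{corollary}\label{split}
Suppose that $B\cong\Pee^1$ and $E\cong\bigoplus_{i=1}^n\scrO_{\Pee^1}(\alpha_i)$,
with $n\geq 2$ and $\alpha_1\leq\dots\leq\alpha_n$. Then, in every
characteristic,
$$\alpha_n-\alpha_1\leq \frac{3d}{2}-\frac dn-1.$$
\end{corollary}

Let us compare the two proofs. De Jong and Friedman attach to $W$ an extension
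$V$ of $f^*W$ by $\scrO_Y(-D)$. They show that its restriction $V_K$ to $Y_K$
is stable, compute its Chern classes, and apply an inequality of Bogomolov
type, which they obtain by evaluating $\chi(Y;\sEnd V)$ in two ways. The
deepest input is the equality $\dim_K\End V_K=e$. To prove it they pass to the
algebraic closure of $K$ and go through Atiyah's classification \cite{Atiyah}
of bundles on an elliptic curve. They then estimate $\deg f_*\sEnd V$ from the
ramification of a normalized spectral cover.

We take from \cite{dJF} the bundle $V$, the idea of estimating
$\chi(Y;\sEnd V)$ by relative duality, the use of Tsen's theorem, and the use
of the fact that $n$ divides all degrees on $Y_K$. The principal
simplification is that no structure theory of bundles on $Y_K$ is required. It
is enough that $\dim_K\End V_K$ \emph{divides} $e$, and this is linear algebra:
the field $\End V_K$ acts on the cohomology of $V_K$ and on its generic stalk.
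(Bounding an endomorphism algebra through its action on a fiber is a familiar
device; see for instance \cite[Lemma 4.2]{BDH}.) The spectral cover is not
needed either. For (i), the trace form embeds $f_*\sEnd V$ in its dual. For
(ii), we use only that $V$ is simple, as Mukai \cite{Mukai} does on $K3$
surfaces, and this is why the characteristic plays no role there. Finally, we
read off $\chi(Y;\sEnd V)$ directly from the extension, so that neither
stability nor Chern classes appear.

Section 1 bounds $\chi(Y;\sEnd V)$ for a class of bundles $V$. Section 2
applies the bound to the extension defined by $W$ and proves the three
statements above. We do not revisit the separate theorem of \cite{dJF} on
generic complex elliptic surfaces.

\medskip

\noindent\textbf{Conventions:} The surface $Y$ is smooth and projective, $f$ is
relatively minimal, and $Y_K$ is a smooth geometrically integral curve of genus
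one. Thus $\omega_{Y_K}$ is trivial and $\deg S=\chi(Y_K;S)$ for every vector
bundle $S$ on $Y_K$. This degree is a multiple of $n$, since it is the degree
of $\det S$. The genus of $B$ is $g$, and the degree of a coherent sheaf $G$ on
$B$ is $\chi(B;G)+(g-1)\rank G$. Besides the Riemann-Roch theorem and Serre
duality, we use three standard results.
\begin{enumerate}
\item[(a)] The canonical bundle formula \cite{BM}: there is a line bundle
$\omega$ of degree $d$ on $B$ with $\omega_{Y/B}\cong f^*\omega$ and
$R^1f_*\scrO_Y\cong\omega^{-1}$. Moreover $d\geq0$, as $Y_K$ is smooth.
\item[(b)] Relative duality \cite{Kleiman}: for a vector bundle $M$ on $Y$,
$(R^1f_*M)^\vee\cong f_*(M^\vee\otimes\omega_{Y/B})$.
\item[(c)] Tsen's theorem \cite[\S6.2]{GS}: every finite extension of $K$ has
trivial Brauer group. Equivalently, every finite dimensional division algebra
over $K$ is commutative.
\end{enumerate}

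\section{An Euler characteristic inequality}

\begin{theorem}\label{euler}
Let $V\neq0$ be a vector bundle on $Y$ such that every nonzero endomorphism of
$V_K$ is injective, and let $m=\dim_K\End V_K$. Then $m$ divides both
$\rank V$ and $\deg V_K$. Moreover:
\begin{enumerate}
\item[\rm(i)] If $m$ is invertible in $k$, then $\chi(Y;\sEnd V)\leq md$.
\item[\rm(ii)] If $B\cong\Pee^1$, then $\chi(Y;\sEnd V)\leq m(d-2)+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The finite dimensional $K$-algebra $L=\End V_K$ has no zero divisors. It is
therefore a division algebra, and by (c) a field. The groups $H^i(Y_K;V_K)$ are
vector spaces over $L$, so $m$ divides $\chi(Y_K;V_K)=\deg V_K$. Since $Y_K$ is
geometrically integral, $L\otimes_Kk(Y)$ is a field, of degree $m$ over $k(Y)$.
The stalk of $V$ at the generic point of $Y$ is a vector space over this field,
so $m$ divides $\rank V$.

The sheaf $A=f_*\sEnd V$ is a torsion free, hence locally free,
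$\scrO_B$-algebra of rank $m$ with generic stalk $L$. As $\sEnd V$ is
self-dual, (a) and (b) identify $R^1f_*\sEnd V$ modulo torsion with
$A^\vee\otimes\omega^{-1}$. Torsion sheaves on $B$ have $\chi\geq0$, so the
Leray spectral sequence gives
$$\chi(Y;\sEnd V)\leq\chi(B;A)-\chi(B;A^\vee\otimes\omega^{-1})=2\deg A+md.$$

In case (i), $L$ is separable over $K$, so the trace form gives an injection
$A\to A^\vee$. Hence $\deg A\leq-\deg A$, that is, $\deg A\leq 0$.

In case (ii), note that $H^0(B;A)\subseteq L$ is a domain of finite dimension
over $k$, and so equals $k$. Hence $\deg A+m=\chi(\Pee^1;A)\leq1$.
\end{proof}

\section{The extension attached to a subsheaf}

\subsection{Construction of the bundle}

Let $W\subseteq E$ be as in Theorem~\ref{main}, and put
$M=f^*W^\vee\otimes\scrO_Y(-D)$. Then $f_*M=0$ and $R^1f_*M=W^\vee\otimes E$,
so that
$$\Ext^1(f^*W,\scrO_Y(-D))=H^1(Y;M)\cong\Hom(W,E).$$
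This isomorphism takes an extension to its coboundary map $W=f_*f^*W\to E$.
Following \cite[\S2.1]{dJF}, let
\begin{equation}\label{ext}
0\to\scrO_Y(-D)\to V\to f^*W\to0
\end{equation}
be the extension whose coboundary is the inclusion. Then $V$ has rank $r+1$ and
$\deg V_K=-n$. Since the coboundary is injective, $f_*V=0$, and so
$H^0(Y_K;V_K)=0$.

\begin{lemma}\label{inj}
Every nonzero endomorphism of $V_K$ is injective.
\end{lemma}

\begin{proof}
Let $S$ be a nonzero subsheaf of $V_K$. Then $H^0(Y_K;S)=0$. Either $S$ maps
nontrivially to the quotient $\scrO_{Y_K}^r$ of $V_K$, or it lies in
$\scrO_{Y_K}(-D)$, which embeds in $\scrO_{Y_K}$ because $h^0(Y_K;D)=n>0$. In
both cases $\Hom(S,\scrO_{Y_K})\neq0$, and so $H^1(Y_K;S)\neq0$ by Serre
duality. Thus $\deg S<0$, and therefore $\deg S\leq-n$.

An endomorphism $\varphi$ with nonzero kernel and nonzero image would now give
$-n=\deg\Ker\varphi+\deg\Image\varphi\leq-2n$, which is impossible.
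\end{proof}

\begin{lemma}\label{chi}
$\chi(Y;\sEnd V)=2nr\bigl(\mu(W)-\mu(E)\bigr)-r(n-r)d+d$.
\end{lemma}

\begin{proof}
By \eqref{ext}, $\sEnd V$ has a filtration whose quotients are $M$, $\scrO_Y$,
$f^*\sEnd W$ and $M^\vee$. We have $\chi(Y;\scrO_Y)=d$ and, by (a),
$$\chi(Y;f^*\sEnd W)=\chi(B;\sEnd W)-\chi(B;\sEnd W\otimes\omega^{-1})=r^2d.$$
For a line bundle $\lambda$ on $B$,
$$\chi(Y;M\otimes f^*\lambda)=-\chi(B;W^\vee\otimes E\otimes\lambda)
=nr\bigl(\mu(W)-\mu(E)-\deg\lambda+g-1\bigr).$$
Taking $\lambda=\scrO_B$ gives $\chi(Y;M)$. Taking $\lambda=K_B\otimes\omega$,
which has degree $2g-2+d$ and pulls back to $K_Y$, gives $\chi(Y;M^\vee)$ by
Serre duality. Hence
$$\chi(Y;M)+\chi(Y;M^\vee)=2nr\bigl(\mu(W)-\mu(E)\bigr)-nrd,$$
and adding $d+r^2d$ proves the lemma.
\end{proof}

\subsection{The slope bounds}

Over $\Pee^1$, the fibrations with $d\leq1$ do not concern us, because they
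have a section. This is classical; we include a proof for completeness.

\begin{lemma}\label{small}
If $B\cong\Pee^1$ and $n\geq2$, then $d\geq2$.
\end{lemma}

\begin{proof}
Suppose that $d\leq1$. Among the effective divisors $C$ with $C\cdot F=n$,
choose one of least degree in some projective embedding of $Y$. A horizontal
component of a member of $|C|$ again has fiber degree $n$, so every member of
$|C|$ is integral. In particular $h^0(C-F)=0$, and $h^0(C)\leq h^0(F;C|_F)=n$.
Since $K_Y=(d-2)F$, we have $h^2(C)=0$, and Riemann-Roch and adjunction give
$$n\geq h^0(C)\geq n+p_a(C)+(1-d)(n-1).$$
Thus $d=1$, $p_a(C)=0$, $h^0(C)=n$ and $C^2=n-2$. So $|C|$ cuts out the
complete series of degree $n-2$ on $C\cong\Pee^1$, and contains a pencil with
$n-2$ simple base points. Blowing them up gives a fibration over $\Pee^1$ with
all fibers isomorphic to $\Pee^1$. The canonical class of such a surface has
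square $8$, whereas $K_Y^2-(n-2)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{inj}, Theorem~\ref{euler} applies to $V$, and $m$ divides
$\gcd(r+1,n)=e$. In case (i), $m$ is invertible in $k$ and $d\geq0$, so
$$\chi(Y;\sEnd V)\leq md\leq ed.$$
In case (ii), $d\geq2$ by Lemma~\ref{small}, so
$$\chi(Y;\sEnd V)\leq m(d-2)+2\leq ed-2(e-1).$$
Substitute Lemma~\ref{chi} and divide by $2nr$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{quot}]
Apply Theorem~\ref{main} to the kernel $W$ of $E\to Q$. It has rank $n-r$, and
$r\bigl(\mu(E)-\mu(Q)\bigr)=(n-r)\bigl(\mu(W)-\mu(E)\bigr)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{split}]
Multiplied by $2nr$, the bound in (ii) is $r(n-r)d+(e-1)(d-2)$, and $d\geq 2$.
For the subbundle $\scrO_{\Pee^1}(\alpha_n)$ we have $e\leq2$, and for the
quotient $\scrO_{\Pee^1}(\alpha_1)$ we have $e=n$. Therefore
$$2n\bigl(\alpha_n-\mu(E)\bigr)\leq nd-2,\qquad
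2n\bigl(\mu(E)-\alpha_1\bigr)\leq2(n-1)(d-1).$$
Add these and divide by $2n$.
\end{proof}

\begin{remark}
Theorem~\ref{euler} also yields the Chern class inequality
\cite[Theorems 0.5 and 1.2]{dJF}. Let $V$ be any bundle of rank $s$ with $V_K$
stable, so that the theorem applies. Put $e=\gcd(s,\deg V_K)$ and
$\Delta(V)=2sc_2(V)-(s-1)c_1(V)^2$. Riemann-Roch gives
$\chi(Y;\sEnd V)=s^2d-\Delta(V)$. Hence $\Delta(V)\geq(s^2-e)d$ if $e$ is
invertible in $k$, and
$$\Delta(V)\geq(s^2-e)d+2(e-1)$$
in every characteristic if $B\cong\Pee^1$ and $d\geq2$.

The equality $m=e$ is needed only to extend this last inequality to $d\leq1$, a
case which by Lemma~\ref{small} never arises in Theorem~\ref{main}. To obtain
it, regard $V_K$ as a simple bundle of rank $s/m$ and degree $(\deg V_K)/m$ on
$Y_K\times_KL$. It remains simple over the algebraic closure of $L$, and a
simple bundle on an elliptic curve has coprime rank and degree
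\cite{Atiyah,Oda}.
\end{remark}

\end{document}
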